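# Axion minihalo glints in the echo of supernova remnants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radio waves from a supernova remnant stimulate the decay of axion dark matter (DM) and return to us as an echo. Existing forecasts and searches treat this echo as an extended source with fractional linewidth $\sim10^{-3}$. We show that if the DM is bound into minihalos, the echo breaks up into compact lines, or "glints," which can be thousands of times narrower. Their fluxes follow the surface brightness of the young remnant, and we derive their statistics in closed form. For minihalos of $10^{-4}$–$10\,M_\odot$, a glint search has greater discovery reach than the optimal search for a smooth echo, even after accounting for the number of trials. With the same telescope (FAST), target, light curve and observing time, the $5\sigma$ reach in the axion-photon coupling improves by up to a factor of 3.7–5.2, depending on the light curve. The smooth search would need 180–750 times longer to match this. With the Deep Synoptic Array, the discovery reach improves by up to 8.6 and the expected limit by up to 3.3. These gains require minihalos and are absent for smooth DM.

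## I. Introduction

Axions couple to light through $\mathcal L\supset g_{a\gamma\gamma}\,a\,\mathbf E\cdot\mathbf B$. Radiation at frequency $\nu_a=m_a/4\pi$ stimulates their decay, and one of the two photons travels almost directly back toward the source [1, 2]. Sun *et al.* [3] and Buen-Abad *et al.* [4] showed that supernova remnants (SNRs) are good sources for this echo, or gegenschein, because the light-travel delay gives access to their luminous youth.

The method has since been extended to all-sky surveys [5] and to echoes from behind the source [5, 6]. The first search used the Five-hundred-meter Aperture Spherical Telescope (FAST) to observe the antipode of the Vela SNR. It found $g_{a\gamma\gamma}\lesssim2\times10^{-10}\,\mathrm{GeV}^{-1}$ in two intervals between 8.7 and $12\,\mu$eV [7]. This is weaker than the CAST bound of $5.8\times10^{-11}\,\mathrm{GeV}^{-1}$ [8]. A major obstacle is the DM velocity dispersion, which spreads the echo over a megahertz and over hundreds of beams.

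These analyses take the DM to be smooth. Reference [3] argued that minihalos with $M\ll M_\odot$ should not affect the signal, since many of them lie in the DM column. This is true of the total flux. The sensitivity, however, also depends on how that flux is distributed in angle and frequency, and minihalos change this distribution completely.

Cold substructure has been exploited in other settings. Cold flows and streams improve searches for the echo of a transmitted beam [9], and dilute axion stars have been proposed as targets for such a beam [10]. Minihalos also produce narrow lines when they strike neutron stars [11]. To our knowledge, the discreteness of an astrophysical echo has not been calculated or used.

In this work, we derive the flux distribution of the individual minihalo echoes and construct a search for the brightest of them. The smooth-halo formula of Ref. [3] is recovered as the first moment of this distribution. Table I summarizes our forecasts.

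**Table I.** Reach in $g_{a\gamma\gamma}$, in units of $10^{-11}\,\mathrm{GeV}^{-1}$, for 100 hours on the Vela echo at $m_a=9.1\,\mu$eV. Each entry lists light curve A / light curve B, defined in Section III. Curve A is the fiducial model of Refs. [3, 7]. The glint rows assume that all DM is in minihalos of mass $M$ and density $10^4\,M_\odot\,\mathrm{pc}^{-3}$.

| $M/M_\odot$ | $5\sigma$ discovery, FAST | $5\sigma$ discovery, DSA | 95% limit, FAST | 95% limit, DSA |
|---|---|---|---|---|
| Smooth echo | 20.2 / 11.6 | — | 10.6 / 6.1 | — |
| $10^{-4}$ | 11.9 / 6.3 | 7.0 / 3.7 | 16.0 / 5.2 | 9.9 / 3.2 |
| $10^{-3}$ | 9.8 / 2.4 | 5.8 / 1.4 | 13.2 / 2.9 | 8.2 / 1.8 |
| $10^{-2}$ | 8.1 / 2.2 | 4.9 / 1.3 | 10.9 / 4.3 | 6.9 / 2.7 |
| $10^{-1}$ | 6.7 / 3.2 | 4.3 / 2.1 | 9.0 / 6.3 | 6.1 / 4.3 |
| $1$ | 5.5 / 4.7 | 4.3 / 3.7 | 9.9 / 9.9 | 8.2 / 8.2 |
| $10$ | 8.0 / 8.0 | 8.6 / 8.6 | 17.5 / 17.5 | 19.7 / 19.7 |

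Section II derives the flux of one glint and the statistics of the population. Section III applies these results to SNRs, and Section IV gives the response of single dishes and interferometers. We obtain the forecasts in Section V and discuss their scope in Section VI. We set $\hbar=c=1$ in formulas and write $g_{10}=g_{a\gamma\gamma}/(10^{-10}\,\mathrm{GeV}^{-1})$. All forecasts are evaluations of the closed-form expressions below.

## II. Axion gegenschein from minihalos

We first recall the smooth echo. We then consider a single minihalo, and finally a Galactic population of them.

### A. Gegenschein from a smooth halo

Let a source at distance $x_s$ have observed age $t_0$ and flux density $S_\nu(t)$ at age $t$. DM at distance $x$ in the opposite direction lies $x_{ds}=x+x_s$ from the source, and it echoes light emitted at age $t_0-2x$. The frequency-integrated flux of the echo is [3]

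$$
\Phi=\frac{g_{a\gamma\gamma}^2}{16}\int_0^{t_0/2}dx\,\rho(x)\,S_\nu(t_0-2x). \tag{1}
$$

We quote such fluxes in Jy Hz, using

$$
g_{a\gamma\gamma}^2/16=4.33\times10^{-5}\,g_{10}^2\ \mathrm{Hz\,pc^2}\,M_\odot^{-1}. \tag{2}
$$

For an isotropic Gaussian velocity distribution with one-dimensional dispersion $\sigma_d$, the line has rms width $\nu_a\sigma_d$. The image of a point source has rms width $\vartheta=2\sigma_dx_{ds}/x_s$ along each axis. We keep the value $\sigma_d=116$ km/s used in Refs. [3, 5, 7].

### B. Gegenschein from a single minihalo

Suppose an axion of velocity $\mathbf v$ emits a photon toward us along the unit vector $\mathbf e$. Energy and momentum conservation fix that photon's frequency and the direction $\mathbf k$ of its partner. To first order in $v$,

$$
\nu=\nu_a(1+\mathbf v\cdot\mathbf e),\qquad \mathbf k=-\mathbf e+2\mathbf v_\perp . \tag{3}
$$

The spontaneous decay rate is $\Gamma=g_{a\gamma\gamma}^2m_a^3/64\pi$. Photons are therefore emitted into $d\Omega$ about $\mathbf e$ at the rate

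$$
2\Gamma\,\frac{d\Omega}{4\pi}\,[1+n(\mathbf e)+n(\mathbf k)],
$$

where $n=16\pi^2I_\nu/m_a^3$ is the polarization-averaged occupation number of radiation with specific intensity $I_\nu$. The last term is the echo.

A minihalo contains $M/m_a$ axions with nearly the same position and velocity, and each photon carries energy $m_a/2$. The flux from a minihalo at distance $x$ is thus

$$
\phi=\frac{M\Gamma\,n(\mathbf k)}{4\pi x^2}
=\frac{g_{a\gamma\gamma}^2}{16}\,\frac{M\,I_\nu(\mathbf k)}{x^2}. \tag{4}
$$

Equation (4) involves the intensity along a single ray. A minihalo acts like a small mirror whose tilt is set by its velocity. If its ray meets the source, it shines in proportion to the source's surface brightness.

By Eq. (3), the orbital velocity shifts the line without broadening it. The rms width is $\nu_a\sigma_h$, where $\sigma_h$ is the internal velocity dispersion. For a virialized uniform sphere of radius $R_h$ and density $\rho_h$,

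$$
\sigma_h=\sqrt{\frac{GM}{5R_h}}
=173\ \mathrm{m\,s^{-1}}\left(\frac{M}{M_\odot}\right)^{1/3}\left(\frac{\rho_h}{10^4\,M_\odot\,\mathrm{pc}^{-3}}\right)^{1/6}. \tag{5}
$$

We adopt $\rho_h=10^4\,M_\odot\,\mathrm{pc}^{-3}$, about 200 times the mean DM density at redshift 1100. This gives $R_h=0.0288\,(M/M_\odot)^{1/3}$ pc.

The optical depth at line center is then only about $2\times10^{-5}g_{10}^2$ at 1.1 GHz. Also, $m_a\sigma_hR_h>10^7$ for the masses in Table I. The kinetic treatment above therefore applies, with no parametric resonance (see Ref. [12] for the distinction).

### C. Geometry and statistics of the glints

Let a fraction $f$ of the DM be in minihalos of mass $M$. We take their positions to be Poisson distributed and their velocities to be drawn independently from a distribution $p(\mathbf v)$.

Consider a minihalo at distance $x$ and at a small angle $\boldsymbol\theta$ from the antipode of the source. Its transverse position is $x\boldsymbol\theta$. By Eq. (3), the stimulating ray has transverse slope $\boldsymbol\theta+2\mathbf v_\perp$. Tracing this ray back a distance $x_{ds}$, we find that it crosses the source plane at

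$$
\mathbf b=x\boldsymbol\theta-x_{ds}(\boldsymbol\theta+2\mathbf v_\perp)
=-x_s\boldsymbol\theta-2x_{ds}\mathbf v_\perp . \tag{6}
$$

At fixed $x$ and $\mathbf v$ we have $d^2\theta=d^2b/x_s^2$. The mean number of minihalos in an element of phase space is then

$$
dN=\frac{f\rho}{M}\,x^2dx\,d^2\theta\,p(\mathbf v)\,d^3v
=\frac{f\rho}{M}\,\frac{x^2}{x_s^2}\,dx\,d^2b\,p(\mathbf v)\,d^3v. \tag{7}
$$

The flux in Eq. (4) depends only on $x$ and $\mathbf b$, so the velocity integral gives unity. Let $\mathcal A(t,I)$ be the projected area of the source with surface brightness at least $I$ at age $t$. The number of glints with flux at least $\phi$ counts the points of a Poisson process in a fixed region. It is therefore Poisson distributed, with mean

$$
\boxed{\,N(\phi)=\frac fM\int_0^{t_0/2}dx\,\rho(x)\,\frac{x^2}{x_s^2}\;
\mathcal A\!\left(t_0-2x,\ \frac{16x^2\phi}{g_{a\gamma\gamma}^2M}\right).} \tag{8}
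$$

This is our general result. It holds for any light curve, source shape and Galactic velocity distribution. A spectrum of minihalo masses is handled by summing Eq. (8) over mass bins. Corrections to the Jacobian are of order $vx_{ds}/x_s$, about 1% for Vela.

To check Eq. (8), note that $\int\mathcal A\,dI=\int I_\nu\,d^2b=x_s^2S_\nu$. The mean summed flux of the glints is therefore

$$
\int_0^\infty N(\phi)\,d\phi=f\,\Phi . \tag{9}
$$

Adding the unbound DM recovers Eq. (1).

Equations (3) and (6) also show that the glints are scattered over the usual echo image and line profile. Bulk motions of the source and observer displace this pattern [6] without changing Eq. (8). We assume that observations are centered on the displaced position.

## III. Supernova remnants

The smooth echo depends on the flux history of an SNR. The glints also depend on its size, and they favor the early, compact stages.

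### A. Evolution

We model the remnant as a uniformly bright disk of radius $R=v_{\rm sh}t$. Following Ref. [3], we take $v_{\rm sh}=5000$ km/s and a magnetic field amplification time $t_1=100$ yr. We define $u=t/t_1$ and $R_1=v_{\rm sh}t_1=0.511$ pc. The glints that determine Table I come from $t<300$ yr, so we neglect deceleration of the shock.

### B. Radio brightness

After $t_1$ we use the fiducial law of Ref. [3], $S_\nu=S_1u^{-\gamma}$. Here $\gamma=4(2\alpha+1)/5$ and $\alpha$ is the radio spectral index. Before $t_1$ we take $S_\nu=S_1u^{-\beta}$ and consider two cases:

- **Light curve A** has $\beta=0$, as in Refs. [3, 7].
- **Light curve B** has $\beta=3/2$, the free-expansion decline used in Ref. [5].

Neither law can continue to arbitrarily small radius, because the source becomes self-absorbed. We cap the intensity at a value $I_{\max}$ corresponding to a brightness temperature of $5\times10^{10}$ K, which is characteristic of self-absorbed synchrotron sources near equipartition [13]. In curve B, this cap replaces the exponential turn-on of Ref. [5].

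The surface brightness is then $I_\nu=I_1w(u)$, where $I_1=S_1x_s^2/\pi R_1^2$ and

$$
w(u)=\begin{cases}\min\left(I_{\max}/I_1,\ u^{-2-\beta}\right), & u\le1,\\[2pt] u^{-2-\gamma}, & u>1.\end{cases} \tag{10}
$$

The early emission is echoed by a thin layer at $x_d=t_0/2$, across which $x$ and $\rho$ are nearly constant. Since $w$ never increases, the brightest glints come from the earliest times. Setting $|dx|=t_1du/2$ and $\mathcal A=\pi R_1^2u^2$ in Eq. (8), we find that the mean number of glints from ages below $ut_1$ is $fM_1u^3/M$, where

$$
M_1=\frac{\pi}{6}\,\rho\,\frac{x_d^2}{x_s^2}\,R_1^2\,t_1 . \tag{11}
$$

On average, at least $N$ glints therefore reach the flux

$$
\phi_N=\phi_*\,w\!\left[\left(\frac{NM}{fM_1}\right)^{1/3}\right],
\qquad
\phi_*=\frac{g_{a\gamma\gamma}^2}{16}\frac{MI_1}{x_d^2}. \tag{12}
$$

In the same approximation, the smooth flux is

$$
\Phi=\Phi_1\int u^2w\,du,\qquad \Phi_1=\frac{g_{a\gamma\gamma}^2}{32}\,\rho S_1t_1 . \tag{13}
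$$

For curve A between the cap and $u=1$, Eq. (12) gives $\phi_N\propto M^{1/3}$. Lighter minihalos reflect less, but they are numerous enough to sample an earlier and more intense stage of the remnant. This is why the effect extends over many decades in $M$.

### C. Sources

We focus on Vela, the target of the existing search. Its parameters are $x_s=287$ pc, $t_0=1.2\times10^4$ yr and $\alpha=0.74$, and its present flux density is 610 Jy at 1 GHz [3, 7]. These give $\gamma=1.984$, $x_d=1840$ pc and $\vartheta=19.7'$. The echoing layer lies at the solar Galactocentric radius, where $\rho=0.46\ \mathrm{GeV\,cm^{-3}}=0.0121\,M_\odot\,\mathrm{pc}^{-3}$.

We work at $\nu_a=1.1$ GHz, or $m_a=9.1\,\mu$eV, which is inside the range searched in Ref. [7]. Then $S_1=7.58\times10^6$ Jy, $I_1=7.60\times10^{11}$ Jy/sr and $I_{\max}/I_1=2445$. Equations (11)–(13) give

$$
M_1=2.09\,M_\odot,\qquad
\phi_*=9.73\,g_{10}^2\,\frac{M}{M_\odot}\ \mathrm{Jy\,Hz},\qquad
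\Phi_1=61.0\,g_{10}^2\ \mathrm{Jy\,Hz}. \tag{14}
$$

The cap applies before 2.0 yr for curve A and before 10.8 yr for curve B. The smooth fluxes are $\Phi=2.0\,\Phi_1$ and $6.1\,\Phi_1$, respectively. Curve B peaks at $2\times10^{28}\ \mathrm{erg\,s^{-1}Hz^{-1}}$, comparable to the most luminous radio supernovae, so it should be regarded as optimistic.

We can now check that a minihalo acts as a single mirror. By Eq. (6), its size and internal motions spread $\mathbf b$ over

$$
\frac{x_s}{x_d}R_h+2x_{ds}\sigma_h=0.007\,(M/M_\odot)^{1/3}\ \mathrm{pc}.
$$

For $N\ge1$, the source radius at the age selected by Eq. (12) is at least $0.40\,(M/M_\odot)^{1/3}$ pc. The ratio is below 2% for every $M$.

## IV. Observatories

A dual-polarization telescope with effective area $A$ and total system temperature $T$ measures flux density in a channel of width $\delta\nu$ with variance $(2k_BT/A)^2/(2\,\delta\nu\,t_{\rm obs})$. A Gaussian line of flux $\phi$ and rms width $\nu_a\sigma$ has $\int S_\nu^2\,d\nu=\phi^2/(2\sqrt\pi\,\nu_a\sigma)$. Summing the channels with optimal weights gives the signal-to-noise ratio

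$$
\mathrm{S/N}=\frac{\eta\,\phi}{\Delta(\sigma)},\qquad
\Delta(\sigma)=\frac{2k_BT}{A}\left(\frac{\sqrt\pi\,\nu_a\sigma}{t_{\rm obs}}\right)^{1/2}. \tag{15}
$$

The factor $\eta$ describes the angular response and equals one for a tracked point source. We write $\eta_s$ for the smooth echo and $\eta_g$ for a glint.

The Gaussian line shape is not essential. By Jensen's inequality, any profile with the same variance gives at least $\sqrt{2/e}=0.86$ of this response in the same filter.

### A. Single dish telescopes

For FAST we use $A=0.7\times70700\ \mathrm m^2$ [3] and $t_{\rm obs}=100$ hr. We take $T=30$ K to allow for Galactic emission. Then

$$
\Delta(\sigma_d)=2.42\ \mathrm{Jy\,Hz},\qquad
\Delta(\sigma_h)=0.0935\,(M/M_\odot)^{1/6}\ \mathrm{Jy\,Hz}. \tag{16}
$$

Each of the 19 beams has half-power width $1.22\lambda/(300\ \mathrm m)$, corresponding to an rms width $\sigma_b=1.62'$. A beam at the center of the smooth image receives a fraction $\sigma_b^2/(\sigma_b^2+\vartheta^2)$ of its flux. We favor the smooth search by assigning this fraction to every beam and ignoring the size of the remnant:

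$$
\eta_s=\sqrt{19}\,\frac{\sigma_b^2}{\sigma_b^2+\vartheta^2}=0.0292 . \tag{17}
$$

The position of a glint is unknown, so the image must be mapped. We assume uniform coverage of a disk of radius $\Theta=35'$, about seven footprints of the receiver, and search only the inner $32'$. The squared beam integrates to $\pi\sigma_b^2$, so each point has effective exposure $19\,t_{\rm obs}\sigma_b^2/\Theta^2$. Including a factor 0.947 for the finite search grid of Section V,

$$
\eta_g=0.947\,\sqrt{19}\,\sigma_b/\Theta=0.19 . \tag{18}
$$

The lines in Table I have rms widths from 29 Hz to 1.4 kHz. FAST has already recorded spectra at a resolution of a few hertz for technosignature searches [14].

### B. Interferometers

For a weak signal in $n_d$ identical dishes, the squared signal-to-noise ratios of the individual correlations add. Relative to a point source, and apart from the primary beam,

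$$
\eta^2=\frac1{n_d^2}\sum_{i,j}|V_{ij}|^2 . \tag{19}
$$

Here $V_{ij}$ is the normalized visibility, and the sum includes autocorrelations. For the smooth echo on a baseline of length $d_{ij}$, we have $|V_{ij}|^2=\exp(-4\pi^2\vartheta^2d_{ij}^2/\lambda^2)$. Baselines much longer than 10 m thus lose the smooth echo, while they retain the glints.

The planned Deep Synoptic Array (DSA) has 1650 dishes of diameter 6.15 m and a resolution of $2.7''$ at 1.35 GHz [15]. We assign it the same aperture efficiency and temperature as FAST, and normalize $\eta$ to Eq. (16). Its area is 0.693 times that of FAST, and its primary beam response exceeds 0.92 within $32'$.

The DSA partly resolves the heavier minihalos. Their rms angular size is $\theta_h=R_h/(\sqrt5\,x_d)=1.44''(M/M_\odot)^{1/3}$, while the synthesized beam has rms width $\theta_b=1.41''$ at 1.1 GHz. For Gaussian profiles, the average in Eq. (19) is $(1+2\theta_h^2/\theta_b^2)^{-1}$. Combining the area, primary beam and grid factors gives

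$$
\eta_g=0.60\left[1+2.1\,(M/M_\odot)^{2/3}\right]^{-1/2}. \tag{20}
$$

This array sees the smooth echo essentially only through autocorrelations, with $\eta_s\simeq0.016$. FAST is more sensitive, so we measure all DSA gains against the smooth search with FAST.

For a compact survey array we consider CHORD, a $24\times22$ grid of 6 m dishes with spacings of 9 m and 7 m [3]. Extending the inner sum in Eq. (19) to an infinite lattice gives $\eta_s^2\le1.49\times1.92/528$. Relative to CHORD's own point-source sensitivity, $\eta_s\le0.074$ and $\eta_g\simeq0.88$. The ratio $\eta_g/\eta_s$ is then about 12, compared with 6.5 for FAST.

## V. Forecasts

A glint search examines far more templates than a smooth search, so a comparison at $\mathrm{S/N}=1$ would exaggerate its advantage. We instead use two criteria. The *discovery reach* is the coupling that gives at least a 50% chance of a detection with $5\sigma$ global significance across the 400 MHz FAST band. The *limit* is the median expected 95% upper limit at fixed axion and minihalo parameters. We assume Gaussian thermal noise throughout.

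For the smooth echo, Eqs. (13)–(17) give $\mathrm{S/N}=1.47\,g_{10}^2$ for curve A and $4.49\,g_{10}^2$ for curve B. The limit corresponds to a threshold $z_s=1.645$. For discovery we use $z_s=6.0$, which allows for about 300 independent line positions. These values give the first row of Table I.

This baseline is weaker than the curves of Ref. [3], which use $\mathrm{S/N}=1$ and a broader beam model. It does agree with the observed limit. Rescaling to 26.4 hours, divided equally between on-source and off-source pointings, gives $2.1\times10^{-10}\,\mathrm{GeV}^{-1}$. Reference [7] obtained about $2\times10^{-10}\,\mathrm{GeV}^{-1}$.

For glints, we apply Gaussian matched filters on a grid in position and frequency. We choose the spacing so that the response falls by at most $e^{-1/64}$ along each of the three coordinates. In frequency, this spacing is half the rms linewidth. Trial widths differ by factors of $\sqrt2$, which retains at least 0.993 of the response. The combined factor is the 0.947 used above.

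The search disk contains $4.9\times10^3$ grid positions for FAST and $4.7\times10^7$ for the DSA. For a limit, we search within $2\nu_a\sigma_d$ of the expected line center, which requires at most $1.2\times10^5$ frequencies. For discovery, we search the whole band at all widths down to 29 Hz, which requires $9.3\times10^7$ spectral templates.

With $K$ templates in total, the probability that noise exceeds a threshold $z$ anywhere is at most $KQ(z)$, where $Q$ is the Gaussian tail probability. We require this to be below $1/2$ for a limit and below $2.9\times10^{-7}$ for discovery. The thresholds in Table II satisfy these conditions for all $M\ge10^{-4}M_\odot$.

**Table II.** Numbers of templates and detection thresholds.

| | $K$, limit | $z$, limit | $K$, discovery | $z$, discovery |
|---|---|---|---|---|
| FAST | $5.7\times10^8$ | 6.1 | $4.6\times10^{11}$ | 8.9 |
| DSA | $5.4\times10^{12}$ | 7.4 | $4.4\times10^{15}$ | 9.9 |

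The threshold flux is $\phi_z=z\Delta(\sigma_h)/\eta_g$. Three effects relate $N(\phi_z)$ to the number of detections.

1. The search disk contains a fraction $1-\exp[-(32')^2/2\vartheta^2]=0.73$ of the glints. The size of the remnant lowers this to 0.70 at the largest mass we consider.
2. The frequency window contains a fraction 0.95.
3. Noise moves glints across the threshold, replacing $N(\phi_z)$ by the average of $N[\phi_z(1-y/z)]$ over a standard normal variable $y$.

To bound the third effect, note that below the cap $-d\ln N/d\ln\phi$ lies between $3/4$ and $3/2$. Thus $N[\phi_z(1-y/z)]/N(\phi_z)$ is at least $1+3y/4z$ for $y>0$, and at least $1+3y/2z$ for $y<0$. Up to negligible Gaussian tails, its average is at least $1-0.3/z\ge0.95$.

The product of the three factors exceeds $\epsilon=0.6$, which we adopt. Distinct glints occupy distinct resolution elements, so their detections are independent. Poisson statistics then give

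$$
P(\text{no detection})\le e^{-\epsilon N(\phi_z)} . \tag{21}
$$

Discovery requires $N=\ln2/\epsilon=1.155$, and a 95% limit requires $N=\ln20/\epsilon=5.0$.

Some entries for curve B lie on the cap: all those at $10^{-4}M_\odot$, and the discovery entries at $10^{-3}M_\odot$. There the capped glints all have flux $\phi_z$, and each is detected with probability at least $1/2$. Their mean number is $2.6\times10^{-3}M_\odot/M$. This exceeds $2N$ in each case, so the same criteria are met.

Equating $\phi_N$ to $\phi_z$ gives the reach,

$$
g_{10}^2=\frac{z\,\Delta(\sigma_h)}{\eta_g\,\phi_N|_{g_{10}=1}} . \tag{22}
$$

Equations (10), (12), (14), (16) and (22), with $\eta_g$ from Section IV, generate the remaining rows of Table I. Dividing the smooth reach by the glint reach gives

$$
\boxed{\,\left(\frac{g_{\rm smooth}}{g_{\rm glint}}\right)^2
=\frac{z_s}{z}\,\frac{\eta_g}{\eta_s}\,\frac{\phi_N}{\Phi}\,\sqrt{\frac{\sigma_d}{\sigma_h}}\,.} \tag{23}
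$$

The system temperature and observing time cancel. Apart from the cap, so does the overall luminosity of the remnant.

As an example, consider discovery with FAST for curve A and $M=M_\odot$. Equation (12) gives $u=0.821$ and $\phi_N=14.4\,g_{10}^2$ Jy Hz. This glint has $\mathrm{S/N}=29\,g_{10}^2$, twenty times that of the entire smooth echo. The four factors in Eq. (23) are 0.674, 6.5, 0.118 and 25.9. Their product is 13.4, a gain of 3.7 in coupling.

For this light curve and $10^{-4}\lesssim M/(fM_\odot)\le1.8$, the FAST discovery reach at fixed threshold is

$$
g_{a\gamma\gamma}=5.5\times10^{-11}\ \mathrm{GeV}^{-1}\;
f^{-1/3}\left(\frac{M}{M_\odot}\right)^{-1/12}
\left(\frac{\rho_h}{10^4\,M_\odot\,\mathrm{pc}^{-3}}\right)^{1/24}
\left(\frac{t_{\rm obs}}{100\ \mathrm{hr}}\right)^{-1/4}. \tag{24}
$$

The dependence on minihalo properties is weak. A hundredfold change in $\rho_h$ changes the reach by a factor of 1.2. Reducing $f$ to 0.1 weakens it by a factor of 2.2.

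The gain is not special to Vela. For W50, the nominally best source of Ref. [3], take $x_s=5$ kpc, $t_0=3\times10^4$ yr, $\alpha=0.7$ and 85 Jy at 1 GHz. The halo profile of Ref. [3] gives $\rho=0.0061\,M_\odot\,\mathrm{pc}^{-3}$ at the echoing layer. Curve A then has $M_1=0.0217\,M_\odot$, $\Phi_1=18.4\,g_{10}^2$ Jy Hz and $\vartheta=5.1'$.

This image fits within one footprint of the FAST receiver, whose beams are $5.74'$ apart [16]. Summing over the beams gives $\eta_s=0.16$, while scanning over one cell of the beam lattice gives $\eta_g=0.5$. For $M=10^{-2}M_\odot$, the discovery reach improves from $1.5\times10^{-10}$ to $4.2\times10^{-11}\ \mathrm{GeV}^{-1}$.

The gain also carries over to the survey approach of Ref. [5]. CHORD has a slightly wider beam than FAST, so the same thresholds suffice for Vela. By Eq. (23), its gains over its own smooth search are about 1.35 times those of FAST, reaching 5–7 for discovery.

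Combining remnants does not dilute this advantage. Let $g_i$ be the glint reach of remnant $i$ at a common threshold. Since $-d\ln N/d\ln\phi\le3/2$, at a coupling $g<g_i$ this remnant supplies at least a fraction $(g/g_i)^3$ of the required count, provided the cap is not reached. The combined reach therefore satisfies

$$
g^{-1}\ \ge\ \Big(\sum_i g_i^{-3}\Big)^{1/3}\ \ge\ \Big(\sum_i g_i^{-4}\Big)^{1/4}. \tag{25}
$$

The last expression is the rule by which smooth searches combine. If every remnant in a sample gains at least a given factor, so does the sample. We have not recomputed the full ensemble of Ref. [5].

## VI. Discussion

We have shown that minihalos turn the axion echo of an SNR into a population of compact, narrow lines, with counts given by Eq. (8). The mean flux is unchanged, but its brightest components can be much easier to find than the whole.

For Vela, the discovery reach of FAST improves by up to 3.7 for curve A and 5.2 for curve B. The corresponding DSA gains are 4.7 and 8.6. A 100-hour smooth search could discover only couplings already excluded by CAST, whereas many of the glint entries in Table I lie below that bound. Stronger bounds have been derived from axion production in pulsar polar caps [17], under very different astrophysical assumptions.

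Expected limits improve less, because an exclusion must allow for the chance that no bright glint is present. The largest gains for curves A and B are 1.2 and 2.1 with FAST, and 1.7 and 3.3 with the DSA. At some masses the glint limit is weaker than the nominal smooth one. That nominal limit itself becomes unreliable for heavy minihalos. Nineteen fixed FAST beams effectively contain at most $0.27\,M_\odot/M$ glints from the first century, which supplies half of the mean flux for curve A.

The main restriction on our result is the minihalo mass. Once the cap is reached, the reach worsens as $M^{-5/12}$, and the discovery advantage disappears at $10^{-6}$–$10^{-5}M_\odot$. We therefore obtain no improvement for conventional QCD axion miniclusters or for smooth DM.

Heavier minihalos can arise for axion-like particles produced late. The DM mass within a Hubble radius at temperature $T_*$ is roughly $10^{-4}(10\ \mathrm{MeV}/T_*)^3M_\odot$, and minicluster masses up to hundreds of solar masses are possible in some models [18]. Long-lived domain walls allow both larger photon couplings and fluctuations on larger scales [19]. We have not constructed a model that realizes a particular entry of Table I. Survival against stellar encounters depends on the density profile [20], so $f$ should be read as the fraction that remains bound today.

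The absolute reach also inherits the light-curve uncertainties of Ref. [3]. We have assumed that interstellar angular broadening is below about $1''$, and that radio interference can be rejected down to the thermal noise. The DSA would need a dedicated backend with high spectral resolution. Interferometric imaging with 10 Hz channels has been demonstrated at lower frequencies [21], although for much shorter integrations.

A candidate glint would be straightforward to test. It would persist for years at a fixed position, with no continuum counterpart. Its frequency would follow the Earth's motion along that direction, a correction that must also be applied during the search. Deeper observations would reveal fainter companions within about $10^{-3}$ in fractional frequency. Their frequencies would locate the axion mass, and their widths would measure the internal velocities of individual DM minihalos.
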